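# Contracting over persistent information: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao, Mezzetti, Renou and Tomala solve a dynamic principal-agent problem in which information about a fixed binary state is the only reward. We give a short, self-contained proof of their main theorem, under the same assumptions and for the same policy. After a change of variables, the policy iterates a concave map of one variable that lies below the diagonal. Every iterate of such a map is concave. This fact replaces the longest part of the original argument and gives a formula for the value function.

## 1. Introduction

A principal wants an agent to take a given action in as many periods as possible. She cannot pay him, but she can commit to tell him about a binary state that matters for his decisions. Zhao, Mezzetti, Renou and Tomala (2020, 2024), henceforth ZMRT, construct a family of disclosure policies $\tau_q$, indexed by a cutoff belief $q$. Their main result, Theorem 2, identifies a cutoff $q^*$ for which $\tau_{q^*}$ is optimal. This paper gives a simpler proof of that theorem.

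The recursive form of the problem has two state variables, the agent's belief and his promised payoff. The difficulty is to show that the candidate policy has a concave value function. ZMRT construct this function by induction over a nested sequence of sets of beliefs. They prove concavity in the promised payoff by estimating difference quotients on three intervals, which depend on whether the desired action is ever a static best reply. Further arguments give joint concavity and a Bellman inequality. These steps occupy Sections A.4–A.6 of their preprint.

Our proof rests on three observations. First, if beliefs are measured by their odds, and the agent's loss relative to full information is divided by the probability of one state, then the policy follows a scalar recursion $z\mapsto h(z)$.

Second, $h$ is concave and $h(z)\le z$. The map need not be monotone, but its maximum value lies to the left of its maximizer. It is therefore increasing on its own range, and all its iterates are concave.

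Third, the final phase of the contract, in which the state is revealed, fits the same recursion if $z$ is allowed to become negative. The principal's payoff is then a limit of concave functions, with no pieces to paste together.

**Related literature.** The problem belongs to the literature on persuasion that follows Kamenica and Gentzkow (2011). Ely and Szydlowski (2020), Orlov, Skrzypacz and Zryumov (2020) and Ball (2023) also use future disclosure as an incentive. Koh, Sanguanmoo and Zhong (2024) develop a duality method for persuasion in stopping problems, which we do not use. The recursive formulation follows Spear and Srivastava (1987). ZMRT credit its version with beliefs to a working-paper version of Ely (2017).

The closest work is ZMRT's own proof. The model, the policy, the cutoff and the plan of verifying a Bellman inequality are theirs. Our coordinates are suggested by their Observation A, a scaling identity for the value function, and by the standard device of following a likelihood ratio conditional on one state. Their Lemma 6 shows that a quantity closely related to $h$ is quasi-concave in the belief. What we add is the concavity of $h$ in the variable $z$, its extension to negative values, and the use of its iterates. We invoke none of their results.

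Numbering and comparisons refer to the arXiv preprint. We have not compared our argument with the appendix of the published version, and we know of no proof by other authors.

## 2. The problem

A state $\omega\in\{\omega_0,\omega_1\}$ is drawn once and for all. A belief $p$ is the probability of $\omega_1$, and the prior is $p_0\in(0,1)$. In each period, the agent observes a signal from a finite set $S$, with $|S|\ge3$, and chooses an action from a finite set $A$. The principal commits to the distribution of each signal as a function of the state and of past signals and actions. She maximizes her payoff subject to the agent playing a best reply.

The expected stage payoffs are $u(a,p)$ for the agent and $v(a,p)$ for the principal, both affine in $p$. There is an action $a^*$ with $v(a^*,\cdot)>0$, while $v(a,\cdot)=0$ for $a\ne a^*$. Both players discount at $\delta\in(0,1)$, and payoffs are normalized by $1-\delta$. Define

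$$m(p):=\max_a u(a,p),\qquad M(p):=(1-p)m(0)+p\,m(1),$$

$$Q^1:=\{p:(1-\delta)u(a^*,p)+\delta M(p)\ge m(p)\}.$$

For $p\in Q^1$, let $\mathbf w(p)\in[m(p),M(p)]$ solve $(1-\delta)u(a^*,p)+\delta\mathbf w(p)=m(p)$.

We follow ZMRT in labeling the states so that

$$\frac{m(1)-u(a^*,1)}{v(a^*,1)}\ \ge\ \frac{m(0)-u(a^*,0)}{v(a^*,0)},\tag{1}$$

and in setting aside two trivial cases. If $m(1)=u(a^*,1)$, then $a^*$ is a best reply at every belief. If $Q^1$ is empty, the agent never plays $a^*$. In all other cases, $Q^1$ is an interval $[\underline q,\overline q]$ with $\overline q<1$.

Multiplying $v$ by a positive constant, we assume that $v(a^*,1)=m(1)-u(a^*,1)$. The words "increasing" and "decreasing" are meant in the weak sense.

## 3. Optimal contracts

We first bound the principal's value from above. We then describe ZMRT's policy and show that it attains the bound. Proofs not given in the text are in the Appendix.

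### 3.1. A recursive formulation

Let $\mathcal W:=\{(p,w):p\in[0,1],\ m(p)\le w\le M(p)\}$. At $(p,w)$, the principal assigns to each signal $s$ a probability $\lambda_s$, an action $a_s$, and a posterior and promise $(p_s,w_s)\in\mathcal W$. Her choice is *feasible* if $\sum_s\lambda_s=1$, $\sum_s\lambda_sp_s=p$, and

$$(1-\delta)u(a_s,p_s)+\delta w_s\ge m(p_s)\ \text{ for all }s,\qquad \sum_s\lambda_s\big[(1-\delta)u(a_s,p_s)+\delta w_s\big]\ge w.$$

These are the obedience and promise-keeping constraints. For bounded $V:\mathcal W\to\mathbb R$, let $T(V)(p,w)$ be the supremum over feasible choices of

$$\sum_s\lambda_s\big[(1-\delta)v(a_s,p_s)+\delta V(p_s,w_s)\big].$$

The operator $T$ is a monotone contraction in the supremum norm. Its fixed point $V^*$ is the principal's value function.

A *policy* makes a feasible choice at each $(p,w)$. Its value function is the unique bounded solution of its *evaluation equation*, which is $V=T(V)$ with the policy's choice in place of the supremum. This function is at most $V^*$, and the policy is optimal if the two coincide.

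**Odds and budgets.** For $p<1$, define

$$x:=\frac p{1-p},\qquad z:=\frac{M(p)-w}{1-p}.\tag{2}$$

We call $z$ the *budget*: it measures the loss, relative to full information, that the principal may still impose on the agent. In the same units, the loss from action $a$ is

$$\ell_a(x):=\frac{M(p)-u(a,p)}{1-p}=[m(0)-u(a,0)]+x\,[m(1)-u(a,1)].$$

Let $c:=\ell_{a^*}$ and $g:=\min_a\ell_a$. The function $c$ is affine and strictly increasing. The function $g$ is continuous, concave and increasing, with $g(0)=0$ and $g\le c$. By (1) and our normalization,

$$\frac{v(a^*,p)}{1-p}=c(x)+\kappa,\qquad\text{where }\kappa:=v(a^*,0)-c(0)\ge0.\tag{3}$$

The set $\mathcal W\setminus\{(1,m(1))\}$ becomes $\{(x,z):x\ge0,\ 0\le z\le g(x)\}$, and $Q^1$ becomes

$$[\underline x,\overline x]=\{x\ge0:(1-\delta)c(x)\le g(x)\}.$$

Write $\underline z:=g(\underline x)$ and $\overline z:=g(\overline x)$. Since $g(0)=0\le c(0)$, we have $\underline z=(1-\delta)c(\underline x)$. Also, $\underline x=0$ if and only if $a^*$ is a best reply at $p=0$.

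For every $z\le\overline z$, including negative $z$, let

$$\xi(z):=\min\{x\ge\underline x:g(x)\ge z\}\in[\underline x,\overline x],$$

and put $\tilde x:=\xi(\overline z)$. A concave increasing function that is constant on an interval remains constant to its right. Hence

$$g\text{ is strictly increasing on }[\underline x,\tilde x],\text{ with inverse }\xi,\quad\text{and}\quad g=\overline z\text{ on }[\tilde x,\overline x].\tag{4}$$

**The candidate value function.** If the agent plays $a^*$ at odds $\xi(z)$, the budget left for the next period is

$$h(z):=\frac{z-(1-\delta)c(\xi(z))}{\delta}.$$

Since $z\le g(\xi(z))\le c(\xi(z))$, we have $h(z)\le z$. The iterates $h^n$ are therefore defined on $(-\infty,\overline z]$. On this interval, let

$$f(z):=z+\kappa K(z),\qquad K(z):=\begin{cases}1+\dfrac{1}{c(\underline x)}\displaystyle\lim_{n\to\infty}\delta^nh^n(z)&\text{if }\underline x>0,\\[2mm] 1&\text{if }\underline x=0.\end{cases}$$

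For $x\in[\underline x,\overline x]$ and $z\le g(x)$, define

$$\Phi(x,z):=(1-\delta)(c(x)+\kappa)+\delta f\Big(\frac{z-(1-\delta)c(x)}{\delta}\Big).$$

This is the payoff from recommending $a^*$ at odds $x$ when the remaining budget is valued by $f$.

**Proposition 1.** *The function $f$ is well defined, continuous and concave. Moreover:*

*(i) If $\underline x>0$, then $f(z)=\big(1+\kappa/c(\underline x)\big)z$ for all $z\le\underline z$.*

*(ii) For each $z\le\overline z$, the function $\Phi(\cdot,z)$ is decreasing on $[\xi(z),\overline x]$, and $\Phi(\xi(z),z)=f(z)$. In particular, $\Phi(x,z)\le f(z)$.*

The function $f$ is increasing on $(-\infty,\underline z]$ and $f(0)\ge0$. This follows from (i) if $\underline x>0$, and from $f(z)=z+\kappa$ otherwise. Thus $f$ has a maximizer $z^*\in[\underline z,\overline z]$. Define

$$F(z):=f(\min\{z,z^*\}),\qquad U(x,z):=F\big(\min\{z,\ \underline z\,x/\underline x\}\big),$$

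where $\underline z\,x/\underline x$ is read as $+\infty$ if $\underline x=0$.

The function $F$ is concave and increasing on $\mathbb R$, and $F\ge f$ on $(-\infty,\overline z]$. Therefore $U$ is nonnegative, concave and increasing in both arguments on $\mathbb R_+^2$. The concavity of $g$ gives $g(x)\le\underline z\,x/\underline x$ for $x\ge\underline x$, so that

$$U(x,z)=F(z)\quad\text{whenever }x\ge\underline x\text{ and }z\le g(x).\tag{5}$$

Our candidate is the bounded function $\tilde V(p,w):=(1-p)U(x,z)$, with $\tilde V(1,m(1)):=0$.

**Theorem 1.** *We have $T(\tilde V)\le\tilde V$, and hence $V^*\le\tilde V$.*

*Proof.* Fix a feasible choice at $(p,w)$. A signal with $p_s=1$ cannot recommend $a^*$, so it contributes zero to the objective. This settles the case $p=1$. Let $p<1$, and let all sums run over the signals with $p_s<1$.

The numbers $\mu_s:=\lambda_s(1-p_s)/(1-p)$ are the probabilities of the signals in state $\omega_0$, and they sum to one. Let $(x_s,z'_s)$ be the coordinates of $(p_s,w_s)$, and put

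$$z_s:=(1-\delta)\ell_{a_s}(x_s)+\delta z'_s.$$

Obedience reads $z_s\le g(x_s)$. Dropping the nonnegative terms with $p_s=1$, the constraint on posteriors gives $\sum_s\mu_sx_s\le x$, and promise-keeping gives $\sum_s\mu_sz_s\le z$. By (3), the objective equals $(1-p)\sum_s\mu_s\pi_s$, where

$$\pi_s:=(1-\delta)(c(x_s)+\kappa)\mathbf 1_{\{a_s=a^*\}}+\delta U(x_s,z'_s).$$

We claim that $\pi_s\le U(x_s,z_s)$. Suppose that $a_s\ne a^*$. Then $\ell_{a_s}(x_s)\ge g(x_s)\ge z'_s$, so $z_s\ge z'_s$. The claim follows because $U$ is nonnegative and increasing.

Suppose that $a_s=a^*$. Then $(1-\delta)c(x_s)\le z_s\le g(x_s)$, so $x_s\in[\underline x,\overline x]$. Put $\zeta:=(1-\delta)c(x_s)+\delta\min\{z'_s,z^*\}\le z_s$. By (5) and Proposition 1(ii),

$$\pi_s=\Phi(x_s,\zeta)\le f(\zeta)\le F(z_s)=U(x_s,z_s).$$

This proves the claim. Since $U$ is concave and increasing,

$$\sum_s\mu_s\pi_s\le U\Big(\sum_s\mu_sx_s,\sum_s\mu_sz_s\Big)\le U(x,z).$$

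Thus $T(\tilde V)\le\tilde V$, and $V^*=\lim_nT^n(\tilde V)\le\tilde V$ by monotonicity. ∎

### 3.2. An optimal policy

We now recall ZMRT's policy $\tau_q$, for $q\in[\underline q,\overline q]$. It uses one *working signal*, which induces a posterior $r\in Q^1$, recommends $a^*$ and promises $\mathbf w(r)$. Any other signal reveals the state, recommends a static best reply, and promises $m(0)$ or $m(1)$ accordingly.

Let $L_r$ be the line through $(r,m(r))$ and $(1,m(1))$. The splitting of $p$ depends on which of four regions contains $(p,w)$.

- In $\mathcal W^1$, $p<\underline q$ and $(p,w)$ is on or below the line through $(0,m(0))$ and $(\underline q,m(\underline q))$. The belief is split into $0$ and $r=\underline q$.
- In $\mathcal W^3_q$, $p>q$ and $w\le L_q(p)$. The belief is split into $r=q$ and $1$.
- The region $\mathcal W^2_q$ consists of the points outside $\mathcal W^3_q$ with $p\ge\underline q$ and $w\le L_{\underline q}(p)$. If $w=m(p)$, nothing is disclosed and $r=p$. Otherwise, the belief is split into $1$ and the point $r<p$ with $L_r(p)=w$.
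- The region $\mathcal W^4$ is the remainder. The belief is split into $0$, $r=\underline q$ and $1$, with probabilities that make the expectation of $m$ equal to $w$.

To express the policy in the coordinates (2), let $k$ and $y$ be the odds of $q$ and $r$. The line $L_r$ becomes $z=g(y)$, and the line bounding $\mathcal W^1$ becomes $z=\underline z\,x/\underline x$.

Let $\mu$ be the probability of the working signal in state $\omega_0$. The policy then reveals $\omega_0$ with probability $(1-p)(1-\mu)$ and reveals $\omega_1$ with probability $(1-p)(x-\mu y)$. It spends the amount $\mu g(y)$ of the budget. These formulas determine $y$ and $\mu$ in the table below. The last column uses the notation

$$B(y):=\Phi(y,g(y)).$$

| Row | Region | Coordinates | $y$ | $\mu$ | $U_q(x,z)$ |
|---|---|---|---|---|---|
| 1 | $\mathcal W^1$ | $x<\underline x,\ \ z\ge\underline z\,x/\underline x$ | $\underline x$ | $x/\underline x$ | $f(\underline z\,x/\underline x)$ |
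| 2 | $\mathcal W^4$ | $z<\min\{\underline z,\ \underline z\,x/\underline x\}$ | $\underline x$ | $z/\underline z$ | $f(z)$ |
| 3 | $\mathcal W^2_q$, $w>m(p)$ | $\underline z\le z<g(\min\{x,k\})$ | $\xi(z)$ | $1$ | $f(z)$ |
| 4 | $\mathcal W^2_q$, $w=m(p)$ | $\underline x\le x\le k,\ \ z=g(x)$ | $x$ | $1$ | $B(x)$ |
| 5 | $\mathcal W^3_q$ | $x>k,\ \ z\ge g(k)$ | $k$ | $1$ | $B(k)$ |

Rows 1 and 2 are empty when $\underline x=0$. In every row, $y\in[\underline x,k]$, $0\le\mu\le1$, $\mu y\le x$ and $\mu g(y)\le z$. The policy is therefore feasible. Let $V_q$ be its value function.

**Proposition 2.** *For every $q\in[\underline q,\overline q]$, we have $V_q(1,m(1))=0$ and $V_q(p,w)=(1-p)U_q(x,z)$ for $p<1$.*

***Example 1.*** In ZMRT's leading example, $\delta=1/2$, $p_0=1/3$ and $v(a^*,\cdot)=1$. The agent's three actions pay $(1,0)$, $(0,2)$ and, for $a^*$, $(1/2,1/2)$ in the two states. Our normalization multiplies $v$ by $3/2$, and gives

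$$g(x)=\min\{2x,1\},\quad c(x)=\tfrac12+\tfrac32x,\quad\kappa=1,\quad[\underline x,\overline x]=[\tfrac15,1].$$

For $z\in[2/5,1]$, we have $\xi(z)=z/2$ and $h(z)=5z/4-1/2$. Take any $q\in[1/3,1/2]$. From the initial point $(x,z)=(1/2,1)$, the successive budgets are $1,\ 3/4,\ 7/16,\ 3/64$. Hence

$$K(1)=\tfrac78+\tfrac18\cdot\tfrac54\cdot\tfrac3{64},\qquad f(1)=\tfrac{3855}{2048}.$$

In the original units, the principal earns $\frac23\cdot\frac23f(1)=1285/1536$, the value that ZMRT report.

### 3.3. The cutoff $q^*$ and optimality

ZMRT's cutoff is

$$q^*:=\sup\big\{p\in[\underline q,\overline q]:V_{\overline q}(p,m(p))\ge V_{\overline q}(p,w)\text{ for all }w\in[m(p),M(p)]\big\}.$$

The following is their main theorem, together with a formula for the value.

**Theorem 2.** *We have $V_{q^*}=V^*=\tilde V$ on all of $\mathcal W$. In particular, $\tau_{q^*}$ is optimal.*

The role of the cutoff can be read from the table. For $x\ge\underline x$, the policy $\tau_q$ spends the budget up to the cap $g(k)$ and leaves any excess to the agent. The definition of $q^*$ places this cap at a maximizer of $f$.

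### 3.4. Properties of the policy

**Information disclosure.** Consider the path on which the working signal is always sent. From the second period on, as long as $z\ge\underline z$, the agent plays $a^*$ at odds $\xi(z)$ and the budget moves to $h(z)\le z$.

If the budget falls below $\underline z$, row 2 applies. The agent plays $a^*$ at most once more, the budget drops to zero, and the state is revealed. Otherwise, the budget converges to a fixed point $z\ge\underline z$ of $h$. There $c(\xi(z))=z=g(\xi(z))$, so $a^*$ is a static best reply at the limiting belief. These are the two outcomes that ZMRT describe.

**The principal's payoff.** For $z\in[0,\overline z]$, the number $K(z)$ is the discounted frequency of $a^*$ in state $\omega_0$ when the budget $z$ is spent in this way. In the formula $f=z+\kappa K$, the principal collects the agent's loss one for one, plus a premium $\kappa$ whenever he plays $a^*$ in state $\omega_0$. A larger budget can lower this frequency, which is why she may prefer to leave him a rent.

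## 4. Final discussion

The argument also gives optimality in the game of Section 2 directly. Fix any contract and any best reply. After each history of positive probability, the agent's belief and continuation payoff form a point of $\mathcal W$, and the ensuing signal-action pairs form a feasible choice. The proof of Theorem 1 allows any finite number of signals. Iterating its inequality bounds the principal's payoff by $\tilde V(p_0,w_0)\le\tilde V(p_0,m(p_0))$, where $w_0$ is the agent's payoff. She attains this bound by following $\tau_{q^*}$ from $(p_0,m(p_0))$ and answering any disobedience with permanent silence.

Finally, rows 3 and 4 of the table cannot be merged. In Example 1, $B(1)=3/2<f(1)$, so $V_{\overline q}(1/2,\cdot)$ jumps at $w=m(1/2)$. The preprint treats the functions $V_q$ as continuous. Our proof does not use that property, and the theorem holds as ZMRT state it.

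## Appendix A. Proofs

### A.1. Mathematical preliminaries

**Lemma 1.** *Let $I=(-\infty,b]$, and let $h:I\to\mathbb R$ be continuous and concave, with $h(z)\le z$ for all $z$. There is an interval $J=(-\infty,\hat z]$ with $h(I)\subseteq J\subseteq I$ such that every iterate $h^n$ is concave on $I$ and increasing on $J$.*

*Proof.* Since $h(z)\to-\infty$ as $z\to-\infty$, the function $h$ has a maximizer $\hat z$. By concavity, $h$ is increasing on $J:=(-\infty,\hat z]$. Also $h(z)\le h(\hat z)\le\hat z$, so $h(I)\subseteq J$. If $h^n$ is concave and increasing on $J$, then $h^{n+1}=h^n\circ h$ is concave on $I$ and increasing on $J$. The result follows by induction. ∎

### A.2. Proposition 1

Let $z\le\overline z$. The inequality $g(x)\ge z$ means that $\ell_a(x)\ge z$ for all $a$. A constant $\ell_a$ satisfies it automatically, since $\ell_a(\overline x)\ge\overline z$. Thus $\xi(z)$ is the maximum of $\underline x$ and of the affine functions $\ell_a^{-1}(z)$, taken over the nonconstant $\ell_a$. It follows that $\xi$ is continuous and convex, so $h$ is continuous and concave. Lemma 1 applies with $b=\overline z$.

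We claim that $K$ is well defined, continuous, concave, increasing on $J$, and satisfies

$$K(z)=1-\delta+\delta K(h(z)).\tag{6}$$

This is clear if $\underline x=0$. If $\underline x>0$, iterating the definition of $h$ gives

$$\delta^nh^n(z)=z-(1-\delta)\sum_{j=0}^{n-1}\delta^j\,c\big(\xi(h^j(z))\big).\tag{7}$$

As $\xi$ is bounded, these functions converge uniformly. Their limit is continuous and, by Lemma 1, concave and increasing on $J$. Shifting the index in the limit gives (6). This proves the claim. Since $\kappa\ge0$, the function $f$ is continuous and concave.

(i) If $z\le\underline z$, then $h^j(z)\le\underline z$, and so $\xi(h^j(z))=\underline x$ for all $j$. The limit in (7) is then $z-c(\underline x)$, which gives $K(z)=z/c(\underline x)$.

(ii) Put $z':=(z-(1-\delta)c(x))/\delta$. Substituting $f(z')=z'+\kappa K(z')$ yields

$$\Phi(x,z)=z+\kappa\big[1-\delta+\delta K(z')\big].$$

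At $x=\xi(z)$, we have $z'=h(z)\in J$, and the right-hand side equals $f(z)$ by (6). As $x$ increases, $z'$ decreases and stays in $J$, where $K$ is increasing. ∎

### A.3. Proposition 2

By (4) and Proposition 1(ii),

$$B=f\circ g\ \text{ on }[\underline x,\tilde x],\qquad B\text{ is decreasing on }[\tilde x,\overline x].\tag{8}$$

Hence $U_q(x,z)=\mu B(y)$ in every row of the table. For rows 1 and 2, this also uses Proposition 1(i).

We check that the bounded function in the statement solves the evaluation equation of $\tau_q$. A signal revealing $\omega_1$ contributes zero, which also settles the case $p=1$. A non-working signal revealing $\omega_0$ is sent only if $\underline x>0$. In that case $a^*$ is not a best reply at $p=0$ and $U_q(0,0)=f(0)=0$, so this signal contributes zero as well.

The working signal leads to $(y,z')$, where $z':=(g(y)-(1-\delta)c(y))/\delta\in[0,g(y)]$. After division by $1-p$, the evaluation equation is

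$$\mu B(y)=\mu\big[(1-\delta)(c(y)+\kappa)+\delta U_q(y,z')\big].$$

By the definition of $B$, it suffices to show that $U_q(y,z')=f(z')$. Recall that $y\in[\underline x,k]$.

If $z'<g(y)$, then $(y,z')$ lies in row 2 or row 3, and the equality is immediate.

If $z'=g(y)$, then $(y,z')$ lies in row 4 and $g(y)=c(y)$. For $y'<y$, we then have $g(y')\le c(y')<c(y)=g(y)$. Hence $y\le\tilde x$ by (4), and $U_q(y,z')=B(y)=f(z')$ by (8). ∎

### A.4. Theorem 2

We first locate the cutoff. Let $p\in[\underline q,\overline q]$ have odds $x$. By Proposition 2, the condition in the definition of $q^*$ says that $B(x)\ge f(z)$ for all $z\in[0,g(x))$. If $g(x)>0$, the supremum of $f$ over this interval is $F(g(x))$. Since $B\le f\circ g\le F\circ g$, the condition is equivalent to

$$B(x)=F(g(x)).\tag{9}$$

If $g(x)=0$, then $c(x)=0$, so $x=\underline x=0$, and both the condition and (9) hold.

On $[\underline x,\xi(z^*)]$, we have $g\le z^*$, so (9) holds by (8). On $[\xi(z^*),\overline x]$, the right-hand side of (9) is the constant $f(z^*)$. The left-hand side is continuous, and it is decreasing there by (8) and because $f$ is decreasing to the right of $z^*$. Thus (9) holds exactly on an interval $[\underline x,x^*]$ with $x^*\ge\xi(z^*)$, and $x^*$ is the odds of $q^*$.

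Now take $k=x^*$ in the table. In rows 1 and 2, the argument of $f$ is $\min\{z,\underline z\,x/\underline x\}\le\underline z\le z^*$, so $U_{q^*}(x,z)=U(x,z)$. In the other rows, $x\ge\underline x$ and $y\in[\underline x,x^*]$, so

$$U_{q^*}(x,z)=B(y)=F(g(y))=F(z)=U(x,z).$$

The second equality is (9) and the last is (5). The third holds because $g(y)=z$ in rows 3 and 4, while $z\ge g(y)\ge z^*$ in row 5.

Therefore $V_{q^*}=\tilde V$ by Proposition 2. Feasibility and Theorem 1 give $V_{q^*}\le V^*\le\tilde V$, so the three functions coincide. ∎
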